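\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{\bfseries THERMALLY FAVOURABLE GAUGE MEDIATION\\ AT ORDER ONE COUPLING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The metastable vacuum of ordinary gauge mediation is known to be thermally selected when the spurion--messenger coupling is tiny, typically $\lambda\lesssim10^{-4}$. We remove this restriction in an $R$-symmetric model with one messenger pair and two extra singlets, where a tree level instability makes the spurion condense before the messengers. At leading order in the couplings, selection is possible precisely when $\lambda$ lies below a threshold which is independent of all mass scales and is close to $1.1$. We also obtain the optimal bounds on $\lambda$ for the weakly coupled models.
\end{abstract}

\section{Introduction}

The simplest form of gauge mediation contains a singlet spurion $X$ and a pair of messengers $\phi,\bar\phi$ in the $\mathbf 5+\bar{\mathbf 5}$ of $SU(5)$, with the $R$-symmetric superpotential
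\begin{equation}\label{min}
W=FX-\lambda X\phi\bar\phi .
\end{equation}
For $\langle X\rangle\neq0$ the gauginos receive masses at leading order in susy breaking. The same coupling makes the messengers tachyonic near $X=0$ and produces a supersymmetric vacuum with $\phi\bar\phi=F/\lambda$, in line with the general result of \cite{KS}. A hot plasma draws the fields to the origin, so a viable model has to explain why the universe did not cool into that vacuum.

Katz \cite{Katz}, neglecting the Standard Model interactions, found that $R$-symmetric models with leading order gaugino masses evolve from the origin towards the supersymmetric state; see also \cite{HKM}. He described two ways out. Some models can be started in a thermal minimum far from the origin. Models without $R$-symmetry can be safe if enough hidden fields become light away from the point where the messengers are massless.

Dalianis and Lalak \cite{DL} showed that selection from the origin is possible once the gauge contribution to the messenger thermal mass is included. This mass stays of order $gT$ as $\lambda$ decreases, while that of the spurion is of order $\lambda T$. A weakly coupled spurion therefore leaves the origin in time. For the gravitationally stabilized vacuum of \cite{Kitano} their condition is
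\begin{equation}\label{old}
\lambda<\left(\frac{3g^2+g'^2}{10}\,\frac{\sqrt F}{\sqrt3M_P}\right)^{2/5},
\end{equation}
or $\lambda\lesssim10^{-4}$ for a GeV gravitino. The same condition underlies the later cosmological study \cite{FKT}. At fixed gaugino mass, all the bounds of \cite{DL} fall as a power of the susy breaking scale. Kamada et al.\ \cite{Kamada} studied a spurion made tachyonic by its K\"ahler potential, again with a coupling small enough for its thermal mass to be neglected.

Here we show that $\lambda$ can be as large as the gauge couplings, with the fields starting at the origin and with the messenger sector (\ref{min}) unchanged. We add two singlets which couple to $X$ with a Yukawa coupling $k$ and have a mass $M$. The metastable vacuum is then selected, for an open range of $M$, if and only if
\begin{equation}\label{main}
\lambda^2\left(k^2+5\lambda^2\right)<\frac12\left(3g^2+g'^2+2\lambda^2\right)^2 .
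\end{equation}
For $k=1$ this means $\lambda<1.07$, whatever the messenger and gravitino masses. The idea that an instability of the spurion may precede that of the messengers is taken from \cite{DL,Kamada}. What is new is a model in which this happens despite an unsuppressed thermal mass for $X$, and a derivation which follows the fields from the origin down to zero temperature.

\section{Metastable Susy Breaking with an Unstable Spurion}

We take
\begin{align}
W&=FX+Y\left(\frac k2X^2-MZ\right)-\lambda X\phi\bar\phi,\label{W}\\
K&=|X|^2+|Y|^2+\Lambda^2\ln\left(1+\frac{|Z|^2}{\Lambda^2}\right)+|\phi|^2+|\bar\phi|^2 .\label{K}
\end{align}
The $R$-charges of $X,Y,Z$ and $\phi\bar\phi$ are $2,-2,4$ and $0$. With these charges (\ref{W}) is the most general renormalizable superpotential for these fields, and its parameters can be made positive by phase rotations. We shall have $M^2$ of order $k^2F/\lambda$, and we assume $F/M\ll\Lambda\ll M_P$.

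The coupling $X^2Y$ is a familiar source of runaway behaviour \cite{Witten}, which is typical of models with $R$-charges other than $0$ and $2$ \cite{Shih,Ferretti}. Runaways lifted by $D$-terms were used for gauge mediation in \cite{AKOY}. In our case the runaway is stopped by the K\"ahler potential of $Z$, whose first correction is the usual negative quartic term.

The scalar potential is
\begin{equation}\label{V}
V=|F+kXY-\lambda\phi\bar\phi|^2+\left|\frac k2X^2-MZ\right|^2+\frac{M^2|Y|^2}{\kappa}+\lambda^2|X|^2\rho^2+V_D,
\end{equation}
where $\rho^2=|\phi|^2+|\bar\phi|^2$ and $\kappa=(1+|Z|^2/\Lambda^2)^{-2}\le1$. It vanishes at $X=Y=Z=0$, $\phi\bar\phi=F/\lambda$, so the supersymmetric vacuum is still present. The origin now has two tree level instabilities, one along $\phi\bar\phi$ and one along $XY$.

Set $\rho=0$ and write $F_X=F+kXY$. Minimization over $Y$ gives
\begin{equation}\label{n}
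F_X=\frac Fn,\qquad V=\frac{F^2}{n}+\left|\frac k2X^2-MZ\right|^2,\qquad n=1+\frac{k^2\kappa|X|^2}{M^2}.
\end{equation}
At a minimum $X\ne0$ and the phases of $X^2$ and $Z$ agree. The remaining stationarity conditions are
\begin{equation}
|X|^2=\frac{M(\Lambda^2+|Z|^2)}{2k|Z|},\qquad \frac{M(\Lambda^2-3|Z|^2)}{4|Z|}=\frac{k\kappa F^2}{M^2n^2}.
\end{equation}
The second requires $3|Z|^2<\Lambda^2$, and the first then gives $n>9k\Lambda/(16M)$. The right hand side of the second is therefore negligible. Up to an $R$-rotation there is a single minimum with $\rho=0$,
\begin{equation}\label{vac}
Z_0\simeq\frac{\Lambda}{\sqrt3},\qquad X_0^2\simeq\frac{2M\Lambda}{\sqrt3k},\qquad n_0\simeq\frac{3\sqrt3}{8}\frac{k\Lambda}{M}.
\end{equation}
The messenger, gaugino and gravitino masses in this vacuum are
\begin{equation}\label{masses}
M_{\rm mess}=\lambda X_0,\qquad m_{\tilde g_i}=\frac{g_i^2}{16\pi^2}\Lambda_G,\quad \Lambda_G=\frac{F}{n_0X_0},\qquad m_{3/2}=\frac{F}{\sqrt{3n_0}\,M_P}.
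\end{equation}
Since $M_{\rm mess}/\Lambda_G\simeq3\lambda\Lambda^2/(4F)\gg1$, the messengers are stable there. By varying $F$ and $\Lambda$ one can raise the messenger scale at fixed gaugino mass.

\section{Thermal Evolution}

We adopt the framework of \cite{DL}. The fields are homogeneous and start at the high temperature minimum near the origin. The expansion is slow enough for them to follow a local minimum of the free energy. We call the metastable vacuum selected if they reach it without meeting a tachyonic messenger direction.

When $T$ exceeds the particle masses, the field dependent thermal potential is $T^2({\rm Tr}M_S^2+3{\rm Tr}M_V^2+{\rm Tr}M_F^2)/24$. The vanishing of the supertrace reduces it to $T^2{\rm Tr}M_F^2/8$, that is \cite{CE}
\begin{equation}\label{VT}
V_T=\frac{T^2}{8}\Big(\sum_{i,j}|W_{ij}|^2+4\sum_{i,A}g_A^2C_A(i)\,|\Phi_i|^2\Big),
\end{equation}
where $C_A$ are the quadratic Casimirs. The gauge part of the thermal mass squared of the doublet messengers is $aT^2$, with
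\begin{equation}\label{a}
a=\frac{3g^2+g'^2}{8}\simeq0.205
\end{equation}
for the couplings used in \cite{DL}. This is twice the gauge boson term kept there, because gauginos and $D$-terms also contribute. The triplets have the larger coefficient $2g_s^2/3+g'^2/18$, so the doublets decide the stability.

We first determine how far the weakly coupled models can be pushed. The answer shows what has to be changed.

\subsection{K\"ahler Stabilization}

Consider (\ref{min}) with $\lambda\ll g$ and a nearly canonical spurion. Let its zero temperature potential $V_0(X)$ decrease along the real axis from the origin to a vacuum at $X_0>X_t\equiv\sqrt{F/\lambda}$. The free energy and the lowest messenger mass squared are
\begin{equation}
V_0(X)+\frac54\lambda^2T^2X^2,\qquad m_\phi^2=aT^2+\lambda^2X^2-\lambda F .
\end{equation}
A point $X\le X_t$ turns tachyonic at $T_*^2(X)=(\lambda F-\lambda^2X^2)/a$. Apart from the marginal case of equality, selection takes place if and only if
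\begin{equation}\label{crit}
-\frac{dV_0}{dX^2}>\frac{5\lambda^2}{4a}\left(\lambda F-\lambda^2X^2\right)\qquad\text{for all }0\le X\le X_t .
\end{equation}
Indeed, (\ref{crit}) says that the net force on the boundary of the tachyonic region points outwards. No minimum can then touch the boundary, and no descent can cross it. Conversely, suppose that the inequality is reversed at some $X_1$. The force at $X_1$ points inwards for every $T\ge T_*(X_1)$. The spurion is then still at $X\le X_1$ when this whole interval becomes tachyonic.

\medskip\noindent\textit{Gravitational Stabilization and Messenger Mass}\\
In both models $V_0=m_X^2|X-X_0|^2$ up to a constant, with $X$ measured from the point where the messengers are massless. For $X_t\ll X_0$ the condition (\ref{crit}) is strongest at $X=X_t/\sqrt3$ and becomes
\begin{equation}
m_X^2X_0>\frac{5}{6\sqrt3\,a}\,\lambda^{5/2}F^{3/2}.
\end{equation}
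The right hand side is smaller than in \cite{DL} by a factor $3\sqrt3$. Gravitational stabilization has $m_X^2X_0=2F^2/(\sqrt3M_P)$, so its optimal bound is
\begin{equation}
\lambda<\left(\frac{12a}{5}\frac{\sqrt F}{M_P}\right)^{2/5}.
\end{equation}
This exceeds (\ref{old}) by $27^{1/5}\simeq1.9$. In the model with an explicit messenger mass \cite{MN} the gain at fixed messenger and gaugino masses is $27^{1/8}\simeq1.5$.

\medskip\noindent\textit{Higher Order K\"ahler Corrections}\\
For $K=|X|^2+|X|^4/\Lambda_1^2-|X|^6/\Lambda_2^4$ with $\Lambda_2\ll\Lambda_1$, both sides of (\ref{crit}) are linear in $X^2$. It is enough to impose it at $X=0$, which gives $\lambda^3<16aF/(5\Lambda_1^2)$.

\medskip
A sharper analysis of these models thus gains at most a factor of two. The reason is seen by integrating (\ref{crit}) over $X^2$:
\begin{equation}\label{drop}
\lambda^2<\frac{8a}{5}\,\frac{V_0(0)-V_0(X_t)}{F^2}.
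\end{equation}
To approach $\lambda\sim g$, the potential must lose a sizeable fraction of $F^2$ within the tachyonic region. The potential (\ref{n}) does so when $M^2\lesssim k^2F/\lambda$. But then $Y$ and $Z$ belong to the plasma at the relevant temperatures and cannot be integrated out.

\subsection{Tree Level Instability}

We return to (\ref{W}). Count $\lambda$, $k$ and the gauge couplings as being of a common order $e$, and keep
\begin{equation}
\eta=\frac{\lambda M^2}{k^2F}
\end{equation}
fixed. The transitions occur when $T^2$ and the squared fields are of order $F/e$. The squared masses are then of order $eF\ll T^2$, so (\ref{VT}) applies and $\kappa\simeq1$. The terms we keep are of order $F^2$. The terms linear in $T$ are of order $eF^2$, and the Coleman--Weinberg potential is of order $e^2F^2$. Our results hold at leading order in this expansion, with no hierarchy among the couplings.

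From (\ref{V}) and (\ref{VT}), the free energy along the $D$-flat doublet direction is
\begin{align}\label{U}
U={}&|F+kXY-\lambda\phi\bar\phi|^2+\left|\frac k2X^2-MZ\right|^2+\mu^2|Y|^2\nonumber\\
&+\left(c_XT^2+\lambda^2\rho^2\right)|X|^2+c_\phi T^2\rho^2,
\end{align}
where
\begin{equation}
\mu^2=M^2+\frac{k^2T^2}{8},\qquad c_X=\frac{k^2+5\lambda^2}{4},\qquad c_\phi=a+\frac{\lambda^2}{4}.
\end{equation}
In the other messenger directions (\ref{U}) is a lower bound. At the origin the messengers would become tachyonic at $T_{\rm susy}^2=\lambda F/c_\phi$.

Define $p=\lambda\rho^2/2\ge\lambda|\phi\bar\phi|$ and $\delta=k|XY|$. The inequality between arithmetic and geometric means, applied to the $|X|^2$ and $|Y|^2$ terms, gives
\begin{equation}
U\ge\left[\max(F-p-\delta,0)\right]^2+2\beta(p)\,\delta+2\alpha p,
\end{equation}
with
\begin{equation}
\alpha=\frac{c_\phi T^2}{\lambda},\qquad \beta(p)=\frac\mu k\sqrt{c_XT^2+2\lambda p},\qquad \beta_0\equiv\beta(0).
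\end{equation}
Thus $2\alpha$ is the cost of cancelling a unit of $F$ with a messenger condensate, and $2\beta$ is the cost of cancelling it with $XY$. Since $[\max(u,0)]^2\ge2\gamma u-\gamma^2$ for every $\gamma\ge0$, we obtain
\begin{equation}\label{master}
U\ge2\gamma F-\gamma^2+2\left(\beta(p)-\gamma\right)\delta+2(\alpha-\gamma)\,p .
\end{equation}

\medskip\noindent\textit{The Spurion Condensate}\\
For $\rho=0$, elimination of $Y$ and $Z$ leaves
\begin{equation}
U=\frac{F^2\mu^2}{\mu^2+k^2|X|^2}+c_XT^2|X|^2 .
\end{equation}
This is convex in $|X|^2$ and has one minimum. The function $\beta_0$ increases with $T$, and we define $T_X$ by $\beta_0(T_X)=F$. Above $T_X$ the minimum is the origin. Below $T_X$ it moves away continuously, with
\begin{equation}\label{branch}
F_X=\beta_0,\qquad |X|^2=\frac{\beta_0(F-\beta_0)}{c_XT^2},\qquad U=U_*\equiv2\beta_0F-\beta_0^2 .
\end{equation}

The two costs are compared by the identity
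\begin{equation}\label{D}
\alpha^2-\beta_0^2=T^2\left(\frac{D\,T^2}{\lambda^2}-\frac{c_XM^2}{k^2}\right),\qquad D\equiv c_\phi^2-\frac{\lambda^2c_X}{8}.
\end{equation}
The inequality $D>0$ is the same as (\ref{main}). If it fails, $\beta_0>\alpha$ at all temperatures. At $T_{\rm susy}$ we have $\alpha=F<\beta_0$, so the fields are still at the origin and the messengers condense, whatever the value of $M$. This proves that (\ref{main}) is necessary.

From now on let $D>0$. Then $\beta_0<\alpha$ for $T>T_1$, where
\begin{equation}
T_1^2=\frac{\lambda^2c_XM^2}{k^2D}.
\end{equation}
Take $\gamma=\min(\beta_0,F)$ in (\ref{master}). For $T>T_1$ its last two terms are non-negative, and the last vanishes only at $p=0$. The minimum found above saturates the resulting bound. It is therefore the \emph{global} minimum of (\ref{U}), and it can neither roll nor tunnel to a messenger condensate.

\medskip\noindent\textit{Stability below $T_1$}\\
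We now require $(c_X+c_\phi)T_1^2<\lambda F$, or equivalently
\begin{equation}\label{Mbound}
M^2<M_*^2\equiv\frac{k^2F}{\lambda}\,\frac{D}{c_X(c_X+c_\phi)} .
\end{equation}
This places $T_1$ below $T_{\rm susy}$, and hence $T_1<T_{\rm susy}<T_X$. Along (\ref{branch}) the lowest messenger mass squared is
\begin{align}
m_\phi^2&=c_\phi T^2+\lambda^2|X|^2-\lambda F_X\nonumber\\
&=c_\phi T^2+\frac{\lambda\beta_0}{c_XT^2}\left(\lambda F-\lambda\beta_0-c_XT^2\right).
\end{align}
For $T\le T_1$ we have $\lambda\beta_0\le\lambda\beta_0(T_1)=c_\phi T_1^2$. The bracket is then at least $\lambda F-(c_X+c_\phi)T_1^2>0$, and the messengers remain stable.

\medskip\noindent\textit{Low Temperatures}\\
Eventually the masses overtake $T$ and (\ref{U}) ceases to hold. The minimum may then disappear and leave the fields oscillating, as happens in part of the weakly coupled region \cite{FKT}. We show that such motion cannot destabilize the messengers.

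A messenger instability at $\rho=0$ is possible only in the set $\mathcal S$ defined by $\lambda|X|^2\le|F_X|$. Put $\theta=|F_X|/F$. On $\mathcal S$ we have $k|XY|\ge F|1-\theta|$ and $|X|^2\le\theta F/\lambda$. Hence, using $\kappa\le1$,
\begin{equation}\label{hill}
V\ge|F_X|^2+M^2|Y|^2\ge V_h\equiv F^2\min_{\theta>0}\left[\theta^2+\eta\,\frac{(1-\theta)^2}{\theta}\right].
\end{equation}
The ratio $V_h/F^2$ is positive and depends only on $\eta$. On the other hand $U_*\le2\beta_0F$, and $\beta_0/F\le T/T_1$ below $T_1$. So $U_*$ drops below $V_h$ at a fixed fraction of $T_1$, where the expansion is still valid in our counting.

From that time on we write $U=V+\Delta V_T$. Here $\Delta V_T$ is the full one-loop thermal free energy minus that of the same particles taken massless. We evaluate it with the supersymmetric masses, since the splittings change it by at most $\mathcal O(eF^2)\ll V_h$. A massive gas has less pressure and less entropy than a massless one, so
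\begin{equation}
\Delta V_T\ge0,\qquad \partial_T\Delta V_T\ge0 .
\end{equation}
The equations of motion in the cooling universe then give
\begin{equation}
E\equiv K_{i\bar j}\dot\Phi^i\dot{\bar\Phi}{}^{\bar j}+U,\qquad \dot E=-6HK_{i\bar j}\dot\Phi^i\dot{\bar\Phi}{}^{\bar j}+\dot T\,\partial_T\Delta V_T\le0 .
\end{equation}
Friction from the plasma only adds a negative term. Consequently $V\le E<V_h$ at all later times, and the fields never enter $\mathcal S$. This step does not assume that they follow a minimum.

They cannot escape to infinity either. By (\ref{n}) the potential there is asymptotically at least $F^2\ge V_h$. As $T\to0$ they settle in the only minimum with $\rho=0$, which is (\ref{vac}). Thus (\ref{main}) and (\ref{Mbound}) are sufficient for selection. Neither involves $\Lambda$, and $F$ enters only through $\eta$.

\medskip\noindent\textit{Bubble Nucleation}\\
Below $T_1$ the state (\ref{branch}) is metastable. We bound its decay for $M^2\le M_*^2/11$. In this range $b\equiv\beta_0/F\le1/11$ and $c_XT^2\le\lambda F/11$. For $s\equiv p/F\le1/2$ it follows that
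\begin{equation}
\beta(p)\ge\beta_0\sqrt{1+22s}\ge\beta_0(1+3s).
\end{equation}
Choosing $\gamma=\beta_0(1+3s)$ in (\ref{master}) and dropping the positive term $2\alpha p$, we find
\begin{equation}
U-U_*\ge F^2bs\left[4-6s-b(6+9s)\right]\ge0 .
\end{equation}
The free energy can thus fall below $U_*$ only where $\rho>d\equiv\sqrt{F/\lambda}$, and by no more than $U_*$.

Let the region $\rho>d$ of a bubble have volume $4\pi R^3/3$. A ball has the least capacity among sets of given volume \cite{PS}, so the gradient energy is at least $\int|\nabla\rho|^2\ge4\pi d^2R$. The energy of the bubble is then at least $4\pi d^2R-4\pi U_*R^3/3$. A growing bubble must pass through $R=d/\sqrt{U_*}$, so the barrier satisfies
\begin{equation}\label{S3}
S_3\ge\frac{8\pi}{3}\frac{d^3}{\sqrt{U_*}} .
\end{equation}
We insert $T\le T_1$, $U_*\le2Fc_\phi T_1^2/\lambda$ and $(c_X+c_\phi)T_1^2\le\lambda F/11$. Since $c_X+c_\phi>3\lambda^2/2$, the result is
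\begin{equation}\label{S3T}
\frac{S_3}{T}\ge\frac{88\pi}{3\sqrt2}\,\frac{c_X+c_\phi}{\lambda^2\sqrt{c_\phi}}>\frac{97.7}{\sqrt{c_\phi}}>130 .
\end{equation}
The last step uses $c_\phi<0.56$, which follows from (\ref{main}) and (\ref{a}). Nucleation at the rate $T^4e^{-S_3/T}$ \cite{Linde} would need $S_3/T\lesssim4\ln(T/H)$, which is about $80$ at $T=10^9$ GeV.

The width $d$ persists when the expansion fails, by which time $U_*\ll V_h$. The inequality (\ref{master}) at $T=0$ is a bound on $V$ itself, and it gives $V>U_*$ for all $p\le F/2$ except $p\ll F$. For such small $p$, points of $\mathcal S$ have $\sqrt V\ge\sqrt{V_h}-p$, while outside $\mathcal S$ the messengers only raise $V$. The bound on $S_3/T$ from (\ref{S3}) therefore improves as the universe cools. In the final vacuum the four dimensional version of the argument gives
\begin{equation}
S_4\ge\max_R\left(4\pi^2d^2R^2-\frac{\pi^2F^2}{2n_0}R^4\right)=\frac{8\pi^2n_0}{\lambda^2}.
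\end{equation}

\medskip\noindent\textit{Values of the Parameters}\\
Solving (\ref{main}) gives
\begin{equation}
\lambda^2<\frac16\left[16a-k^2+\sqrt{(16a-k^2)^2+384a^2}\right].
\end{equation}
With (\ref{a}) the threshold is $\lambda=1.07$ for $k=1$, and it approaches $1.19$ for small $k$. Higher orders will shift these numbers, but not the scaling $\lambda_{\max}\propto g$ at fixed $k/g$. Halving $a$, as in \cite{DL}, still allows $\lambda<0.68$ for $k=1$. For $a=0$ there is no solution, in agreement with \cite{Katz}.

As an example take
\begin{equation}
\lambda=k=0.5,\qquad \sqrt F=10^{10}\ {\rm GeV},\qquad M=10^9\ {\rm GeV},\qquad \Lambda=3\times10^{12}\ {\rm GeV}.
\end{equation}
Here $M_*\simeq0.35\sqrt F$, so $M^2<M_*^2/11$. The three temperatures are $T_X\simeq2.1\sqrt F$, $T_{\rm susy}\simeq1.4\sqrt F$ and $T_1\simeq0.25\sqrt F$, and (\ref{S3T}) gives $S_3/T>320$. From (\ref{vac}) and (\ref{masses}), $n_0\simeq970$ and
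\begin{equation}
M_{\rm mess}\simeq4\times10^{10}\ {\rm GeV},\qquad \Lambda_G\simeq1.2\times10^6\ {\rm GeV},\qquad m_{3/2}\simeq0.8\ {\rm GeV}.
\end{equation}
At this gravitino mass (\ref{old}) would require $\lambda<9\times10^{-5}$.

In the final vacuum the light scalar is mostly $Z$, and its coupling to the messengers is diluted to $\lambda/\sqrt{n_0}$, here $0.016$. This dilution develops during the cooling. It is absent at the origin, where the choice between the vacua is made.

\section{Conclusions}

Thermal selection in ordinary gauge mediation does not require a small spurion--messenger coupling. For a single, nearly canonical spurion the necessary and sufficient condition is (\ref{crit}). It relaxes the bounds of \cite{DL} by up to a factor of two, and it traces the small $\lambda$ to the flatness of the spurion potential near the origin. The $R$-symmetric model (\ref{W}) removes this flatness at tree level. Under (\ref{main}) and (\ref{Mbound}) its spurion condenses first, is in the state of lowest free energy down to $T_1$, and afterwards never enters the region where the messengers are tachyonic.

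The derivation is at leading order in the couplings and, apart from the nucleation bound, concerns homogeneous fields. If the $R$-symmetry is exact, the transition at $T_X$ also produces strings, whose cores can become unstable below $T_{\rm susy}$ \cite{Kamada}. They should be avoided by a small explicit breaking such as $\delta W=\mu_RX^2/2$. For $\mu_R\ll F/X_0$ this is a small perturbation of our analysis, and it turns the transition into a crossover. We estimate, without having studied the string network, that $\mu_R\gg H(T_X)$ is enough. In the example this leaves $10^3\ {\rm GeV}\ll\mu_R\ll10^9$ GeV. We have not computed the entropy released by late oscillations or the gravitino abundance, for which an analysis like that of \cite{FKT} is needed.

\end{document}
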